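\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{\mathbb C}\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}\newcommand{\cX}{\mathcal X}
\newcommand{\gA}{\mathfrak A}\newcommand{\gF}{\mathfrak F}
\newcommand{\gG}{\mathfrak G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
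\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Resolvent Powers and Spectral Shift Functions]{Powers of Resolvents, Limits in Operator Ideals, and Continuity of Spectral Shift Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two results on self-adjoint operators whose $m$th resolvent powers differ by an element of an operator ideal. First, suppose that $B_n\to B$ in the strong resolvent sense and that
\[
(A_n-z)^{-m}-(B_n-z)^{-m}\longrightarrow (A-z)^{-m}-(B-z)^{-m}
\]
in $\cB_p$ for $z$ in a given set of nonreal points. We determine exactly which functions $f$ must then satisfy $f(A_n)-f(B_n)\to f(A)-f(B)$ in $\cB_p$. This is done for every $m\in\bbN$, every $p\in(0,\infty)$, and every nonempty set of points. The same functions are characterized by a Lipschitz estimate in terms of resolvent powers. The limit theorem extends to separable quasi-Banach ideals. Carey, Gesztesy, Levitina, Nichols, Potapov, and Sukochev had obtained it for odd $m$, $p\geq1$, and a class of $C^2$ functions.

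Second, for $p=1$ and every $m$, we identify the space formed by all spectral shift functions. For even $m$ it is strictly larger than $L^1(\bbR;(1+|\lambda|)^{-m-1}d\lambda)$. In this space the spectral shift function, taken modulo integers, is Lipschitz continuous in each operator and converges weakly under the above approximation.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper has two main results. To state the first, fix $m\in\bbN$ and a finite nonempty set $Z\subset\bbC\setminus\bbR$. For self-adjoint operators $A,B,A_n,B_n$, write
\[
r_z(\lambda)=(\lambda-z)^{-m},\qquad \Delta f=f(A)-f(B),\qquad \Delta_nf=f(A_n)-f(B_n).
\]
Suppose that $B_n\to B$ in the strong resolvent sense and that
\begin{equation}\label{1.1}
\Delta_n r_z\to\Delta r_z\ \text{ in }\cB_p,\qquad z\in Z.
\end{equation}
We ask for which $f$ this implies
\begin{equation}\label{1.2}
\lim_{n\to\infty}\|\Delta_nf-\Delta f\|_p=0,
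\end{equation}
and for which $f$ there is a constant $C$ such that, for all $A$ and $B$,
\begin{equation}\label{1.3}
\|f(A)-f(B)\|_p\leq C\sum_{z\in Z}\big\|(A-z)^{-m}-(B-z)^{-m}\big\|_p .
\end{equation}

Building on work of Yafaev \cite{Ya05}, Carey, Gesztesy, Levitina, Nichols, Potapov, and Sukochev \cite[Theorem 3.7 and (1.6)]{C} proved both assertions for odd $m$, $p\in[1,\infty)$, and $f\in\gF_m(\bbR)$. This class consists of the $C^2$ functions satisfying $(f-f_0\lambda^{-m})^{(\ell)}=O(|\lambda|^{-m-\ell-\eps})$ at infinity, $\ell=0,1,2$, for some $f_0\in\bbC$ and $\eps>0$. They assume \eqref{1.1} at all nonzero imaginary points, and use two suitably chosen points in \eqref{1.3}. The limit theorem was later applied under these hypotheses to the Witten index \cite{CLPS}.

We show that, for all $m$, $Z$, and $p\in(0,\infty)$, both \eqref{1.2} and \eqref{1.3} hold \emph{if and only if} $f$ belongs to the class $\gG_m(\cB_p,Z)$ of Definition \ref{dG}. This is also the class of those $f$ for which $\Delta r_z\in\cB_p$, $z\in Z$, always implies $\Delta f\in\cB_p$. Thus passing to the limit requires no additional smoothness. For $1<p<\infty$, the class consists of the locally absolutely continuous functions such that
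\begin{equation}\label{1.4}
\begin{aligned}
&|f'(\lambda)|\leq C(1+|\lambda|)^{-m-1}\ \text{ a.e.},\\
&f(\lambda)-f(-\lambda)\underset{\lambda\to\infty}{=}
\begin{cases}o(1),&m\text{ odd},\\ O(\lambda^{-m-1}),&m\text{ even},\end{cases}\\
&f(\lambda)=f(\mu)\ \text{ whenever }r_z(\lambda)=r_z(\mu)\text{ for all }z\in Z.
\end{aligned}
\end{equation}
The last line imposes at most $\lfloor(m-1)/2\rfloor$ linear conditions. It is void if $m\leq2$ or if $Z$ contains two points with different real parts. The limit theorem, Theorem \ref{tmain}, is proved for general separable quasi-Banach ideals.

Some cases of the norm bound were known beyond $\gF_m(\bbR)$. For odd $m$ and $1<p<\infty$, it is obtained under a Lipschitz condition in \cite[Remark 2.8]{C}, for the two points used there. For $m=p=1$, the maximal class is that of the resolvent operator Lipschitz functions of Malamud, Neidhardt, and Peller \cite{MNP}. These results do not address \eqref{1.2}. Our proof of \eqref{1.2} rests on uniform control of the tails of singular values (Proposition \ref{ptight}).

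The second result concerns the spectral shift function $\xi(\,\cdot\,;A,B)$. Let $p=1$, and let $Z$ be such that the last line of \eqref{1.4} is void. Put
\[
w(\lambda)=(1+|\lambda|)^{-m-1}.
\]
For odd $m$, Yafaev \cite{Ya05} constructed $\xi\in L^1(\bbR;w\,d\lambda)$, and \cite[Theorem 4.7]{C} shows that it can be chosen continuously along paths of operators. Even powers are handled there by passing to a higher odd power, which weakens the weight. Theorem \ref{tssf} identifies, for every $m$, the space $\cX_m$ of all spectral shift functions and gives
\begin{equation}\label{1.5}
\min_{k\in\bbZ}\|\xi(\,\cdot\,;A,A_0)-\xi(\,\cdot\,;B,A_0)-k\|_{\cX_m}\leq C\sum_{z\in Z}\|\Delta r_z\|_1 .
\end{equation}
For odd $m$ one has $\cX_m=L^1(\bbR;w\,d\lambda)$, and \eqref{1.5} follows readily from \eqref{1.3} and Krein's theory. The even case needs a new argument. We also prove that \eqref{1.1}, with $B_n\to B$ as above, implies weak convergence of the spectral shift functions in $\cX_m$. Earlier weak convergence theorems \cite{GN}, \cite{CINP} concern $m=1$, involve further assumptions on the perturbations, and use test functions that are continuous almost everywhere.

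Sections \ref{s2} and \ref{s3} contain the first result, and Section \ref{s4} the second. The appendix treats nonnegative operators.

We close with some notation. Hilbert spaces are complex and separable, and statements about all pairs of operators refer to all such spaces. The Schatten classes are denoted by $(\cB_p,\|\cdot\|_p)$, the compact operators by $\cB_\infty$, the operator norm by $\|\cdot\|$, and singular values by $s_j(\cdot)$. The quasi-norm of an ideal is taken to be infinite outside the ideal. Finally, $\widehat\bbR=\bbR\cup\{\infty\}$ is the one-point compactification of $\bbR$.

\section{Norm Bounds for Arbitrary Powers of Resolvents}\label{s2}

In this section we find all functions satisfying \eqref{1.3}. The preparatory results are formulated in the generality needed in Section \ref{s3}.

\begin{hypothesis}\label{hI}
Let $m\in\bbN$, and let $Z\subset\bbC\setminus\bbR$ be finite and nonempty. Let $\cI\neq\cB_\infty$ be a nonzero quasi-Banach operator ideal in which the finite rank operators are dense.
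\end{hypothesis}

This hypothesis is assumed from now on. By the Aoki--Rolewicz theorem, we may choose the quasi-norm so that rank one projections have quasi-norm one and, for some $q\in(0,1]$,
\[
\|S+T\|_\cI^q\leq\|S\|_\cI^q+\|T\|_\cI^q,\qquad \|RTS\|_\cI\leq\|R\|\,\|T\|_\cI\|S\|.
\]
Then $\|T\|_\cI$ depends only on the singular values of $T$, monotonically, and $\|T\|\leq\|T\|_\cI\leq(\rank T)^{1/q}\|T\|$. For $\cB_p$ one takes $q=\min(p,1)$. We put
\[
D(A,B)=\sum_{z\in Z}\|r_z(A)-r_z(B)\|_\cI .
\]

\begin{definition}
A continuous function $g$ on a closed interval $L\subseteq\bbR$ is called $\cI$-continuous on $L$ if, for every compact interval $J\subseteq L$ and every $\eps>0$, there is $\delta>0$ such that
\[
\|X-Y\|_\cI\leq\delta\quad\Longrightarrow\quad\|g(X)-g(Y)\|_\cI\leq\eps
\]
for all self-adjoint $X,Y$ with spectra in $J$. It is called $\cI$-Lipschitz on $L$ if $\|g(X)-g(Y)\|_\cI\leq C_J\|X-Y\|_\cI$ for all such $J,X,Y$.
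\end{definition}

If $g$ is $\cI$-continuous and $X-Y\in\cI$, then $g(X)-g(Y)\in\cI$, as one sees by subdividing the segment from $Y$ to $X$.

\begin{lemma}\label{lsmooth}
$(i)$ Let $k>2/q$ be an integer. If $h\in C^\infty(\bbR)$ is supported in $[-R,R]$, then for all self-adjoint $X,Y$,
\[
\|h(X)-h(Y)\|_\cI\leq C_{R,k,q}\|h\|_{C^k}\big\|(X-i)^{-1}-(Y-i)^{-1}\big\|_\cI .
\]
In particular, smooth functions are $\cI$-Lipschitz on $\bbR$.

$(ii)$ If $h\in C^\infty(\bbR)$, then $g(x)=x_+^{1+1/m}h(x_+^{1/m})$ is $\cI$-Lipschitz on $\bbR$.
\end{lemma}

\begin{proof}
$(i)$ Write $h=H\circ\gamma$ with $\gamma(x)=(x+i)/(x-i)$ and $H\in C^\infty(\bbT)$. Then $|\widehat H(n)|\leq C\|h\|_{C^k}|n|^{-k}$ for $n\ne0$. For $U=\gamma(X)$ and $V=\gamma(Y)$ one has $\|U^n-V^n\|_\cI^q\leq|n|\,\|U-V\|_\cI^q$, and $U-V$ is $2i$ times the resolvent difference. Summing the Fourier series proves the estimate.

$(ii)$ Choose $\psi\in C_0^\infty((1/2,2))$ with $\sum_{j\in\bbZ}\psi(2^jx)=1$ for $x>0$. On a given compact interval,
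\[
g(x)=\sum_{j\geq j_0}2^{-j(1+1/m)}h_j(2^jx),\qquad h_j(y)=\psi(y)y^{1+1/m}h\big((2^{-j}y)^{1/m}\big).
\]
The $h_j$ are bounded in $C^k$. By $(i)$, the $j$th term has $\cI$-Lipschitz constant $O(2^{-j/m})$, and these constants are $q$-summable.
\end{proof}

The next proof begins with a standard direct sum argument (cf.\ \cite{KS05}).

\begin{lemma}\label{lLip}
Let $0<p<\infty$, and let $L=\bbR$ or $L=[0,\infty)$. A $\cB_p$-continuous function $g$ on $L$ is $\cB_p$-Lipschitz on $L$.
\end{lemma}

\begin{proof}
Let $J=[a,b]\subset L$ and $J'=[a,2b-a]$, and let $\delta$ correspond to $J'$ and $\eps=1$. Suppose first that $X,Y$ have spectra in $J'$ and $0<\|X-Y\|_p\leq\delta$. Taking the direct sum of $\lfloor(\delta/\|X-Y\|_p)^p\rfloor$ copies of the pair gives
\begin{equation}\label{small}
\|g(X)-g(Y)\|_p\leq2^{1/p}\delta^{-1}\|X-Y\|_p .
\end{equation}

For arbitrary $X,Y$ with spectra in $J$, the operator $Y+(X-Y)_+=X+(X-Y)_-$ has spectrum in $J'$. It therefore suffices to treat pairs $Y+K,Y$ with spectra in $J'$ and $0\leq K\in\cB_p$. We write $K$ as a finite sum of operators $K_j\geq0$ with
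\[
\|K_j\|_p\leq\delta,\qquad \sum_j\|K_j\|_p^q\leq C\|K\|_p^q,
\]
where $C$ is independent of $K$. If $p\geq1$, divide $K$ into equal parts. If $p<1$, remove finitely many rank one terms from the spectral expansion of $K$ until the remainder has quasi-norm at most $\delta$, and divide each removed term into $\lceil|J'|/\delta\rceil$ equal parts. All operators $Y+K_1+\dots+K_j$ have spectra in $J'$, so \eqref{small} applies to each step.
\end{proof}

A pair of distinct real numbers $\{\lambda,\mu\}$ is called a \emph{node} of $Z$ if $r_z(\lambda)=r_z(\mu)$ for all $z\in Z$. For a single point $z=c+ia$, comparison of absolute values gives $\{\lambda,\mu\}=\{c\pm x\}$, and the condition becomes $(a+ix)^m=(a-ix)^m$. Hence the nodes of $\{z\}$ are the disjoint pairs
\begin{equation}\label{nodes}
\{c\pm a\tan(\pi k/m)\},\qquad k\in\bbN,\ k<m/2 .
\end{equation}
The node $\{\pm\sqrt3\}$ for $m=3$, $z=i$ underlies \cite[Example 4.2]{C}.

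\begin{definition}\label{dG}
The class $\gG_m(\cI,Z)$ consists of all $f\in C(\widehat\bbR)$ with the following properties.
\begin{enumerate}
\item[(a)] $f$ is $\cI$-continuous on $\bbR$.
\item[(b)] If $m$ is odd, $x\mapsto f(x^{-1/m})$ is $\cI$-continuous on $\bbR$, the real root being used. If $m$ is even, both functions $x\mapsto f(\pm x^{-1/m})$ are $\cI$-continuous on $[0,\infty)$. Their value at $x=0$ is $f(\infty)$.
\item[(c)] If $m$ is even, $f(\lambda)-f(-\lambda)=O(\lambda^{-m-1})$ as $\lambda\to\infty$.
\item[(d)] $f(\lambda)=f(\mu)$ for every node $\{\lambda,\mu\}$ of $Z$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rsmooth}
Suppose that $f$ is smooth and equals $\lambda^{-m}h(1/\lambda)$ for large $|\lambda|$, with $h$ smooth. Write $h(t)=h(0)+th_1(t)$. Lemma \ref{lsmooth} then shows that the functions in (a) and (b) are $\cI$-Lipschitz, and (c) is clear. This applies to every $r_z$, $z\in\bbC\setminus\bbR$, and to every $f\in C_0^\infty(\bbR)$. \hfill$\diamond$
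\end{remark}

Sufficiency of (a)--(d), both here and in Section \ref{s3}, will be derived from the following proposition.

\begin{proposition}\label{ploc}
Let $\gA$ be a unital algebra of bounded Borel functions on $\bbR$, closed under conjugation and containing $r_z$, $z\in Z$. Assume the following.
\begin{enumerate}
\item[(A1)] If $L=\bbR$ or $[0,\infty)$, $\chi\in\gA$ takes values in $L$, and $g$ is $\cI$-continuous on $L$, then $g\circ\chi\in\gA$.
\item[(A2)] If $s$ is a bounded Borel function, $W,sW,G\in\gA$, and $|G|\leq C|W|$, then $sG\in\gA$.
\end{enumerate}
Then $\gG_m(\cI,Z)\subseteq\gA$.
\end{proposition}

\begin{proof}
Let $f\in\gG_m(\cI,Z)$.

\smallskip\noindent{\bf Step 1.} \emph{Localization.} The fibers of the continuous map $\rho=(\Re r_z,\Im r_z)_{z\in Z}$ on $\widehat\bbR$ are $\{\infty\}$, the nodes, and the remaining single real points. By compactness, every neighborhood of a fiber $F$ contains the preimage of an open cube centered at $\rho(F)$. Products of smooth functions of the coordinates of $\rho$ therefore give cutoffs $\psi\in\gA$, $0\leq\psi\leq1$, that equal one near $F$ and vanish outside the given neighborhood.

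It suffices to find, for each fiber, an element of $\gA$ that agrees with $f$ near it. Indeed, compactness then gives finitely many $f_j\in\gA$ and cutoffs $\psi_j$ such that $f\psi_j=f_j\psi_j$ and $\prod_j(1-\psi_j)=0$. Consequently $f=\sum_jf_j\psi_j\prod_{k<j}(1-\psi_k)\in\gA$. In the remaining steps, fix $z\in Z$.

\smallskip\noindent{\bf Step 2.} \emph{Fibers in $\bbR$.} Let $F=\{\lambda_1\}$. One of $\Re r_z$, $\Im r_z$ has nonzero derivative at $\lambda_1$. Composing it with a smooth function gives a real $\chi\in\gA$ equal to $\lambda$ near $\lambda_1$, and $f\circ\chi$ is the required element.

Let $F=\{\lambda_1,\lambda_2\}$ be a node. Since
\[
r_z'(\lambda_1)/r_z'(\lambda_2)=(\lambda_2-z)/(\lambda_1-z)\notin\bbR,
\]
there are real linear combinations $x_1,x_2$ of $\Re r_z$ and $\Im r_z$ with $x_j'(\lambda_k)=\delta_{jk}$. Near $\lambda_2$ one has $x_1=h\circ x_2$ for a smooth real $h$. The function $x_1-h\circ x_2\in\gA$ vanishes near $\lambda_2$, and at $\lambda_1$ it has value zero and derivative one. Composing it with a smooth local inverse gives a real $\chi_1\in\gA$ equal to $\lambda-\lambda_1$ near $\lambda_1$ and to zero near $\lambda_2$. Define $\chi_2$ symmetrically. By (a) and (d), the function
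\[
f(\lambda_1+\chi_1)+f(\lambda_2+\chi_2)-f(\lambda_1)
\]
belongs to $\gA$ and agrees with $f$ near $F$.

\smallskip\noindent{\bf Step 3.} \emph{The point at infinity.} Let $\gA_\infty$ be the algebra of germs at $\infty$ of elements of $\gA$. With $t=1/\lambda$, introduce the local coordinate $\sigma=t\,[\Re (1-zt)^{-m}]^{1/m}$. Then
\begin{equation}\label{germ}
\Re r_z=\sigma^m,\qquad \Im r_z=\sigma^{m+1}b(\sigma),\qquad \lambda^{-m}=\sigma^m+\sigma^{m+1}c(\sigma),
\end{equation}
where $b,c$ are smooth and $b(0)=m\Im z\neq0$.

Let $m$ be odd. Lemma \ref{lsmooth}\,$(ii)$, applied to $\pm\sigma^m$, gives $\sigma^{m+1}c(\sigma)\in\gA_\infty$. Hence $\lambda^{-m}\in\gA_\infty$, and (b) and (A1) give $f\in\gA_\infty$.

Let $m$ be even, and put $s=\sgn\lambda=\sgn\sigma$. The same lemma gives $|\sigma|^{m+1}h(|\sigma|)\in\gA_\infty$ for every smooth $h$. If $h_e,h_o$ are the even and odd parts of $h$, then
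\begin{equation}\label{parity}
\sigma^{m+1}h(\sigma)=|\sigma|^{m+1}h_o(|\sigma|)+s|\sigma|^{m+1}h_e(|\sigma|).
\end{equation}
Taking $h=b$ shows that $W=|\sigma|^{m+1}b_e(|\sigma|)$ and $sW$ belong to $\gA_\infty$. Also $|W|\asymp|\lambda|^{-m-1}$. After multiplication by a cutoff, (A2) yields
\begin{equation}\label{sign}
G\in\gA_\infty,\quad G=O(|\lambda|^{-m-1})\quad\Longrightarrow\quad sG\in\gA_\infty .
\end{equation}
Now \eqref{germ}--\eqref{sign} with $h=c$ give $\lambda^{-m}\in\gA_\infty$. Using a cutoff, choose a nonnegative representative of this germ in $\gA$. By (b) and (A1), the germs $f_\pm(\lambda)=f(\pm|\lambda|)$ lie in $\gA_\infty$. By (c) and \eqref{sign}, so does $f=\frac12(f_++f_-)+\frac12s(f_+-f_-)$.
\end{proof}

The algebras to which we apply this proposition are defined by properties of $\Delta f$. For them, closure under products and (A2) follow from the identities
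\begin{equation}\label{Leib}
\begin{split}
\Delta(fg)&=f(A)\Delta g+(\Delta f)g(B),\\
\Delta(sG)&=(G/W)(A)\big[\Delta(sW)-(\Delta W)s(B)\big]+(\Delta G)s(B).
\end{split}
\end{equation}
Here $G/W=0$ where $W=0$. The second identity follows from the first, since the bracket equals $W(A)\Delta s$.

\begin{proposition}\label{pnec}
Let $f$ be a bounded Borel function on $\bbR$ that is not in $\gG_m(\cI,Z)$. Then there are $\eps>0$ and self-adjoint pairs $(A_k,B_k)$, $k\in\bbN$, with
\[
D(A_k,B_k)\leq2^{-k},\qquad \|f(A_k)-f(B_k)\|_\cI>\eps .
\]
\end{proposition}

\begin{proof}
Otherwise, for every $\eps>0$ there is $\delta>0$ such that
\begin{equation}\label{UC}
D(A,B)\leq\delta\quad\Longrightarrow\quad\|\Delta f\|_\cI\leq\eps .
\end{equation}
We deduce that $f\in\gG_m(\cI,Z)$.

Let $\phi(N)$ be the quasi-norm of a projection of rank $N$. Then $\phi(N+1)\leq2^{1/q}\phi(N)$. Moreover, $\phi(N)\to\infty$, since otherwise completeness would give $\cI=\cB_\infty$. Let $\delta$ correspond to $\eps=1$, and suppose that $d=\sum_{z\in Z}|r_z(\lambda)-r_z(\mu)|\leq\delta$. Applying \eqref{UC} to the scalar operators $\lambda$ and $\mu$ on $\bbC^N$ gives $|f(\lambda)-f(\mu)|\leq1/\phi(N)$ whenever $d\phi(N)\leq\delta$. Take the largest such $N$, or let $N\to\infty$ if $d=0$. This gives
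\[
|f(\lambda)-f(\mu)|\leq2^{1/q}d/\delta .
\]
Thus $f$ extends continuously to $\widehat\bbR$ and satisfies (c) and (d).

Let $g=f\circ\kappa$ be one of the functions in (a) and (b), so that $\kappa(x)=x$ or $\kappa(x)=\pm x^{-1/m}$. It suffices to test $\cI$-continuity on injective operators. Indeed, one can replace a self-adjoint $X$ on its kernel by a diagonal operator with entries $x_j\in(0,1)$ such that $\sum_j(x_j^q+|g(x_j)-g(0)|^q)$ is arbitrarily small. This changes $X$ and $g(X)$ arbitrarily little in $\cI$. If $X,Y$ are injective, with spectra in a compact interval $J$, then $A=\kappa(X)$ and $B=\kappa(Y)$ are self-adjoint. Remark \ref{rsmooth} gives $D(A,B)\leq C_J\|X-Y\|_\cI$. Since $\Delta f=g(X)-g(Y)$, properties (a) and (b) follow from \eqref{UC}.
\end{proof}

\begin{theorem}\label{tbound}
Let $m\in\bbN$, $0<p<\infty$, and let $Z\subset\bbC\setminus\bbR$ be finite and nonempty. A bounded Borel function $f$ satisfies \eqref{1.3}, with $C$ independent of $A$ and $B$, if and only if $f\in\gG_m(\cB_p,Z)$.
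\end{theorem}

\begin{proof}
By \eqref{Leib} and Lemma \ref{lLip}, the functions satisfying \eqref{1.3} form an algebra to which Proposition \ref{ploc} applies. The converse follows from Proposition \ref{pnec}.
\end{proof}

\begin{remark}
$(i)$ For $1<p<\infty$, every Lipschitz function is $\cB_p$-Lipschitz by the theorem of Potapov and Sukochev \cite{PS}. Together with Lemma \ref{lLip}, this shows that $\gG_m(\cB_p,Z)$ is described by \eqref{1.4}. For $p=1$, conditions (a) and (b) require the functions in question to be operator Lipschitz on compact intervals; see \cite{AP}. For $p\leq1$ we do not attempt a real-variable description of these local conditions.

$(ii)$ For even $m$, estimate \eqref{1.3} does not hold on all of $\gF_m(\bbR)$, whatever $Z$ and $p$ are. A smooth function equal to zero for $\lambda\leq0$ and to $\lambda^{-m-1/2}$ for $\lambda\geq1$ belongs to $\gF_m(\bbR)$ but violates (c). \hfill$\diamond$
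\end{remark}

\section{The Limit Theorem on the Maximal Class of Functions}\label{s3}

This section leads up to Theorem \ref{tmain}. For $N\geq0$, put
\[
t_N(T)=\inf\{\|T-F\|_\cI\mid \rank F\leq N\}.
\]
We call a family $\{T_\alpha\}$ of operators, possibly acting in different spaces, \emph{tight} if $\sup_\alpha t_N(T_\alpha)\to0$ as $N\to\infty$. Members of a tight family belong to $\cI$. Convergent sequences in $\cI$ are tight, because the finite rank operators are dense. Tightness is preserved by sums, by adjoints, and by multiplication with uniformly bounded operators. A family that can be approximated uniformly in $\cI$ by tight families is tight. Finally,
\begin{equation}\label{tail}
\|T\|_\cI^q\leq N\|T\|^q+t_N(T)^q .
\end{equation}
To see this, write $T=PT+(I-P)(T-F)$, where $P$ projects onto the range of $F$. In particular, a tight sequence that tends to zero in operator norm tends to zero in $\cI$.

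The next proof draws on three known ideas: Peller's use of Hankel operators to obtain necessary conditions \cite{Pe}, the factorization of operator differences through Hankel operators under Kato smoothness assumptions (Frank and Pushnitski \cite{FP}), and the use of unitary dilations in Lipschitz estimates \cite{KS07}, \cite{MNP}. The point here is that an arbitrarily weak coupling to a shift supplies the required smoothness for every finite rank perturbation.

\begin{lemma}\label{lunit}
Let $g$ be $\cI$-continuous on $[-1,1]$, and put $G(\zeta)=g(\Re\zeta)$, $\zeta\in\bbT$. For each $N$, the operators $G(U)-G(V)$, with $U,V$ unitary and $\rank(U-V)\leq N$, form a tight family.
\end{lemma}

\begin{proof}
{\bf Step 1.} Let $S$ be the forward shift in $\ell^2(\bbZ)$, and let $\Sigma$ act as $1$ on the nonnegative indices and as $-1$ on the negative ones. Since $S-\Sigma S\Sigma$ has rank one, $G(S)-\Sigma G(S)\Sigma\in\cI$. The two nonzero blocks of this operator are twice the Hankel matrices
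\[
\Gamma_\pm=\big(\widehat G(\pm(j+k+1))\big)_{j,k\geq0}.
\]
Thus $\Gamma_\pm\in\cI$.

\smallskip\noindent{\bf Step 2.} Let $U,V$ act in $\cH$, and let $P$ project onto $\cE=(\ker(U-V))^\perp$. Since $U=V$ on $\cE^\perp$, one has $U\cE=V\cE$. Hence $U-V=Q(U-V)P$ with $Q=UPU^*$.

Now let $S$ denote the forward shift in $\ell^2(\bbZ;\cE)$, and fix $\tau\in(0,1)$. In $\cH\oplus\ell^2(\bbZ;\cE)$, let $\Omega$ be the rotation through the angle $\tau$ between $\cE\subseteq\cH$ and the copy of $\cE$ with index zero. It acts as the identity on the complement of these two spaces. Put
\[
\widetilde U=(U\oplus S)\Omega,\qquad \widetilde V=(V\oplus S)\Omega,
\]
and let $\Phi_\tau$ be the compression of $G(\widetilde U)-G(\widetilde V)$ to $\cH$. Since $\|\Omega-I\|_\cI\leq(2N)^{1/q}\tau$, the $\cI$-continuity of $g$ gives
\[
\lim_{\tau\downarrow0}\|\Phi_\tau-[G(U)-G(V)]\|_\cI=0
\]
uniformly in $U$ and $V$. It remains to show that the operators $\Phi_\tau$ form a tight family for fixed $\tau$.

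\smallskip\noindent{\bf Step 3.} Put $P_\tau=I-(1-\cos\tau)P$, $T_1=UP_\tau$, and $T_2=VP_\tau$. The subspace of sequences supported on positive indices is invariant under $\widetilde U$ and contains $\widetilde Ux-T_1x$ for $x\in\cH$. Thus the compression of $\widetilde U^n$ is $T_1^n$ for $n\geq0$, and similarly that of $\widetilde V^n$ is $T_2^n$. The identities
\[
I-T_1T_1^*=(\sin\tau)^2Q,\qquad I-T_2^*T_2=(\sin\tau)^2P
\]
show, by telescoping, that the operators
\[
O_1x=(QT_1^{*j}x)_{j\geq0},\qquad O_2x=(PT_2^kx)_{k\geq0}
\]
from $\cH$ to $\ell^2\otimes\cH$ have norms at most $1/\sin\tau$. With $K=T_1-T_2=(\cos\tau)(U-V)$, one has
\[
T_1^n-T_2^n=\sum_{j+k=n-1}T_1^jQKPT_2^k .
\]
Consequently,
\begin{equation}\label{fact}
\Phi_\tau=O_1^*(\Gamma_+\otimes K)O_2+O_2^*(\Gamma_-\otimes K^*)O_1 .
\end{equation}
This follows first for trigonometric polynomials, and then for continuous $G$ by uniform approximation, since $\|\Gamma_\pm\|\leq\|G\|_\infty$. As $\rank K\leq N$ and $\|K\|\leq2$, formula \eqref{fact} yields
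\[
t_{2MN}(\Phi_\tau)^q\leq N\Big(\frac{2}{\sin^2\tau}\Big)^q\big(t_M(\Gamma_+)^q+t_M(\Gamma_-)^q\big).
\]
The right-hand side is independent of $U,V$ and tends to zero as $M\to\infty$, by Step~1.
\end{proof}

\begin{lemma}\label{lsa}
Let $g$ be $\cI$-continuous on $[-1,1]$. For each $N$, the operators $g(X_1)-g(X_2)$, with $X_1,X_2$ self-adjoint contractions and $\rank(X_1-X_2)\leq N$, form a tight family.
\end{lemma}

\begin{proof}
Regard $a_{j,\pm}=((I\pm X_j)/2)^{1/2}$ as maps from $\cH$ to $\cK=\cH\oplus\ell^2$. For $x\in\cH_0=\ker(X_1-X_2)$ one has $\|a_{1,\pm}x\|=\|a_{2,\pm}x\|$. All ranges have infinite-dimensional orthogonal complements. Hence there are unitaries $\Theta_\pm$ in $\cK$ with $\Theta_\pm a_{2,\pm}=a_{1,\pm}$ on $\cH_0$. The isometries
\[
\iota_1x=(a_{1,+}x,a_{1,-}x),\qquad \iota_2x=(\Theta_+a_{2,+}x,\Theta_-a_{2,-}x)
\]
from $\cH$ to $\cK\oplus\cK$ satisfy $\rank(\iota_1-\iota_2)\leq N$ and $\iota_j^*\Sigma\iota_j=X_j$, where $\Sigma=I\oplus(-I)$.

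The unitaries $U_j=(2\iota_j\iota_j^*-I)\Sigma$ satisfy $\rank(U_1-U_2)\leq2N$ and $(\Re U_j)\iota_j=\iota_jX_j$. Therefore $g(X_j)=\iota_j^*G(U_j)\iota_j$, with $G$ as in Lemma \ref{lunit}. It follows that $g(X_1)-g(X_2)$ differs from $\iota_1^*[G(U_1)-G(U_2)]\iota_1$ by an operator of rank at most $2N$. Lemma \ref{lunit} completes the proof.
\end{proof}

\begin{proposition}\label{ptight}
Let $g$ be $\cI$-continuous on a compact interval $J$, and let $X_\alpha,Y_\alpha$ be self-adjoint with spectra in $J$. If $\{X_\alpha-Y_\alpha\}$ is tight, then so is $\{g(X_\alpha)-g(Y_\alpha)\}$.
\end{proposition}

\begin{proof}
We may take $J=[-1,1]$, and we omit the index $\alpha$. Given $\delta>0$, there is $N$, independent of $\alpha$, such that $X-Y=F+K$ with $\rank F\leq N$ and $\|K\|_\cI\leq\delta$. By taking real parts in such a decomposition with a smaller $\delta$, we can arrange that $F$ and $K$ are self-adjoint.

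The spectrum of $H=Y+F=X-K$ may leave $J$. Put $X'=\omega(H)$ and $E=H-X'$, where $\omega(x)$ is the point of $J$ nearest to $x$. A nonzero vector $x$ in the spectral subspace of $|H|$ for $(1,\infty)$ satisfies $\|Hx\|>\|x\|$, so it is not in $\ker F$. This subspace therefore has dimension at most $N$, and $\rank E\leq N$. For $j\leq\rank E$, the $j$th approximation number of $H$ equals $1+s_j(E)$, and it is at most $\|X\|+s_j(K)$. Hence $\|E\|_\cI\leq\|K\|_\cI$, and
\[
\|X-X'\|_\cI\leq2^{1/q}\delta,\qquad \rank(X'-Y)\leq2N .
\]
By Lemma \ref{lsa}, the operators $g(X')-g(Y)$ form a tight family. As $\delta\downarrow0$, these families approximate $g(X)-g(Y)$ uniformly in $\cI$.
\end{proof}

The following assumptions involve no separate convergence condition on $A_n$.

\begin{hypothesis}\label{hconv}
The operators $A,B,A_n,B_n$, $n\in\bbN$, are self-adjoint in a common Hilbert space, and $B_n\to B$ in the strong resolvent sense. For each $z\in Z$, the operators $\Delta r_z$ and $\Delta_nr_z$ belong to $\cI$, and $\|\Delta_nr_z-\Delta r_z\|_\cI\to0$.
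\end{hypothesis}

\begin{theorem}\label{tmain}
Assume Hypothesis \ref{hI}. For a bounded Borel function $f$ on $\bbR$, the following are equivalent.
\begin{enumerate}
\item[$(i)$] $f\in\gG_m(\cI,Z)$.
\item[$(ii)$] $f(A)-f(B)\in\cI$ for all self-adjoint $A,B$ with $D(A,B)<\infty$.
\item[$(iii)$] Whenever Hypothesis \ref{hconv} holds,
\[
\lim_{n\to\infty}\big\|[f(A_n)-f(B_n)]-[f(A)-f(B)]\big\|_\cI=0 .
\]
\end{enumerate}
For $\cI=\cB_p$, $0<p<\infty$, they are also equivalent to the estimate \eqref{1.3}.
\end{theorem}

\begin{proof}
{\bf Step 1.} Assume $(i)$. Consider any family of pairs $(A_\alpha,B_\alpha)$ such that $\{r_z(A_\alpha)-r_z(B_\alpha)\}$ is tight for each $z\in Z$. Let $\gA$ consist of the bounded Borel functions $h$ for which $\{h(A_\alpha)-h(B_\alpha)\}$ is tight. By \eqref{Leib} and Proposition \ref{ptight}, $\gA$ satisfies the assumptions of Proposition \ref{ploc}. Thus $f\in\gA$. For a single pair, this proves $(ii)$. Under Hypothesis \ref{hconv}, it shows that $\{\Delta_nf-\Delta f\}$ is tight.

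\smallskip\noindent{\bf Step 2.} By \eqref{tail}, assertion $(iii)$ will follow from convergence in operator norm. Let $\mathfrak C$ be the set of $h\in C(\widehat\bbR)$ for which $\Delta h$ is compact and $\|\Delta_nh-\Delta h\|\to0$. It is a closed subspace, contains the constants, and is invariant under conjugation. For $h\in\mathfrak C$, one has $h(B_n)\to h(B)$ strongly, and hence also $h(A_n)\to h(A)$ strongly. The same holds for the adjoints. By compactness and the first identity in \eqref{Leib}, $\mathfrak C$ is an algebra. Since it contains $r_z$, $z\in Z$, the Stone--Weierstrass theorem shows that it contains every element of $C(\widehat\bbR)$ satisfying (d). In particular, $f\in\mathfrak C$.

\smallskip\noindent{\bf Step 3.} Suppose that $(i)$ fails, and take the pairs $(A_k,B_k)$ of Proposition \ref{pnec}, acting in spaces $\cH_k$. Their direct sum $(A,B)$ satisfies $D(A,B)<\infty$, by completeness. Let $P_k$ project onto $\cH_k$. Since the finite rank operators are dense, $\|P_kT\|_\cI\to0$ for every $T\in\cI$. Hence $\Delta f\notin\cI$, and $(ii)$ fails.

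Next, extend each $A_k$ and $B_k$ by zero to $\bigoplus_j\cH_j$. The resulting sequences satisfy Hypothesis \ref{hconv} with limiting pair $(0,0)$, and they violate $(iii)$.

The last assertion is Theorem \ref{tbound}.
\end{proof}

\begin{remark}
Infinite sets of spectral parameters are covered as well. By \eqref{nodes}, every nonempty $Z'\subseteq\bbC\setminus\bbR$ contains a finite nonempty set $Z$ with the same nodes. Then $r_z\in\gG_m(\cI,Z)$ for all $z\in Z'$, so Theorem \ref{tmain} shows that the hypotheses for $Z$ and for $Z'$ are equivalent. For example, the assumption on all nonzero imaginary points in \cite[Hypothesis 3.6]{C} need only be checked at $ia_1$ and $ia_2$, provided that
\[
|a_1/a_2|\neq\tan(\pi k/m)/\tan(\pi\ell/m),\qquad 1\leq k,\ell<m/2 .
\]
If $m\leq2$, one point suffices. \hfill$\diamond$
\end{remark}

\section{Continuity of $\xi(\,\cdot\,;A,B)$ With Respect to Both Operators}\label{s4}

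We now apply the preceding results to spectral shift functions. The following is assumed throughout this section.

\begin{hypothesis}\label{hssf}
In Hypothesis \ref{hI}, let $\cI=\cB_1$, and suppose that $Z$ has no nodes.
\end{hypothesis}

We use three facts from Krein's theory; see \cite{BY} and \cite[Ch.~8]{Ya92}.

\smallskip\noindent(K1) If $X,Y$ are bounded and self-adjoint and $T=X-Y\in\cB_1$, there is a real $\eta\in L^1(\bbR)$ with $\tr(g(X)-g(Y))=\int g'\eta$ for smooth $g$.

\smallskip\noindent(K2) If $U,V$ are unitary and $T=U-V\in\cB_1$, there is a real $\eta\in L^1((0,2\pi))$ such that, for $g\in C^\infty(\bbT)$,
\[
\tr(g(U)-g(V))=\int_0^{2\pi}\eta(t)\frac{d}{dt}g(e^{it})\,dt,\qquad \det(UV^*)=\exp\Big(i\int_0^{2\pi}\eta\Big).
\]

\smallskip\noindent(K3) Every measurable $\eta$ with $0\leq\eta\leq1$, supported in a compact interval $J$, arises in (K1) from a pair with spectra in $J$, $\rank T\leq1$, and $\|T\|_1=\int\eta$.

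\smallskip
In (K1) and (K2), $\eta$ is constructed through rank one steps as $\sum_j\eta_j$, with $|\eta_j|\leq1$ and $\|\eta_j\|_{L^1}\leq\frac\pi2s_j(T)$. Thus, for measurable sets $E$ and $N\geq0$,
\begin{equation}\label{UI}
\int_E|\eta|\leq N|E|+\frac\pi2\,t_N(T).
\end{equation}

By a \emph{phase} we mean a smooth real function $\theta$ equal to $0$ near $-\infty$ and to $2\pi$ near $+\infty$. It is \emph{adapted} to a bounded open interval $\Lambda$ if $\theta'>0$ on $\Lambda$ and $\theta'=0$ elsewhere. For odd $m$ we also use Yafaev's change of variable \cite{Ya05}. Fix a smooth $\varphi$ with $\varphi'>0$ and $\varphi(\lambda)=\lambda^m$ for $|\lambda|\geq1$, and put $\theta_m=\pi+2\arctan\varphi$. Then $\theta_m'\asymp w$, and $e^{i\theta_m}=1-2i(\varphi+i)^{-1}$ belongs to $\gG_m(\cB_1,Z)$ by Remark \ref{rsmooth}.

\begin{definition}
Let $D(A,B)<\infty$. A real function $\xi\in L^1_{\rm loc}(\bbR)$ is a spectral shift function for $(A,B)$ if
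\begin{align}
\tr\Delta f&=\int_\bbR f'\xi,\qquad f\in C_0^\infty(\bbR),\label{trace}\\
d(\theta):=\det\big(e^{i\theta(A)}e^{-i\theta(B)}\big)&=\exp\Big(i\int_\bbR\theta'\xi\Big)\quad\text{for every phase }\theta.\label{det}
\end{align}
\end{definition}

The left-hand sides are defined by Theorem \ref{tbound}. The next lemma shows, in particular, that for odd $m$ this is the function used in \cite{Ya05} and \cite{C}.

\begin{lemma}\label{lexist}
If $D(A,B)<\infty$, a spectral shift function $\xi$ exists and is unique up to an additive integer. Let $\theta$ be adapted to $\Lambda$, or let $m$ be odd, $\theta=\theta_m$, and $\Lambda=\bbR$. If $\eta$ is given by {\rm(K2)} for $e^{i\theta(A)},e^{i\theta(B)}$, then
\begin{equation}\label{local}
\xi=\eta\circ\theta+k\ \text{ a.e.\ on }\Lambda,\ \text{ for some }k\in\bbZ .
\end{equation}
\end{lemma}

\begin{proof}
Every $f\in C_0^\infty(\Lambda)$ is a smooth function of $e^{i\theta}$, so $\eta\circ\theta$ satisfies \eqref{trace} for such $f$. Two local solutions differ by a constant on their common interval. Exhausting $\bbR$ gives a real solution of \eqref{trace}, unique up to a real constant.

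For bounded self-adjoint $X,Y$ with $X-Y\in\cB_1$, one has $\det(e^{iX}e^{-iY})=e^{i\tr(X-Y)}$. Hence, for bounded real $h$ with $\Delta h\in\cB_1$,
\begin{equation}\label{change}
d(\theta+h)=d(\theta)e^{i\tr\Delta h}.
\end{equation}
The quotient of the two sides of \eqref{det} is therefore independent of the phase, and it has modulus one. Since $\int\theta'=2\pi$, condition \eqref{det} can be met, and it fixes the constant modulo $\bbZ$. For adapted $\theta$, comparison with the determinant in (K2) gives \eqref{local}.

For odd $m$, the function $\eta\circ\theta_m$ satisfies \eqref{trace}, as well as \eqref{det} with $\theta_m$ in place of a phase. For any phase $\theta$, the difference $h=\theta-\theta_m$ is a smooth function of $e^{i\theta_m}\in\bbT$. Thus (K2) and \eqref{change} give \eqref{det} for $\theta$.
\end{proof}

\begin{definition}
For odd $m$, let $\cX_m$ be the real space $L^1(\bbR;w\,d\lambda)$. For even $m$, let $\cX_m$ be the space of real $\xi\in L^1_{\rm loc}(\bbR)$ with finite norm
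\begin{equation}\label{X}
\begin{split}
\|\xi\|_{\cX_m}={}&\int_{-1}^1|\xi(\lambda)|\,d\lambda+\int_1^\infty|\xi(\lambda)-\xi(-\lambda)|\,w(\lambda)\,d\lambda\\
&+\int_\bbR\int_{\lambda-1}^{\lambda+1}|\xi(\lambda)-\xi(\mu)|\,d\mu\;w(\lambda)\,d\lambda .
\end{split}
\end{equation}
\end{definition}

The last term requires an estimate summed over intervals of fixed length. Let $m$ be even. Fix a smooth even function $\chi$, strictly decreasing on $[0,\infty)$ and equal to $\lambda^{-m}$ for $|\lambda|\geq1$. Fix also a smooth $W$ that vanishes near zero and equals $|\lambda|^{-m-1}$ for $|\lambda|\geq1$, and let $s=\mathbf 1_{(0,\infty)}$. The functions $\chi$, $W$, and $sW$ belong to $\gG_m(\cB_1,Z)$ by Lemma \ref{lsmooth}. Put
\begin{equation}\label{KK}
K=\Delta\chi,\qquad K'=W(A)\Delta s=\Delta(sW)-(\Delta W)s(B).
\end{equation}
By Theorem \ref{tbound}, $\|K\|_1+\|K'\|_1\leq CD(A,B)$.

\begin{lemma}\label{lsum}
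Let $m$ be even and $D(A,B)<\infty$. Let $v$ be smooth and supported in $[-2,2]$, and put $v_j=v(\,\cdot-j)$, $j\in\bbZ$. Then, for $R\geq6$ and $N\geq0$,
\[
\sum_{|j|\geq R}|j|^{-m-1}\|\Delta v_j\|_1\leq C\big(NR^{-m}+t_N(K)+t_N(K')\big),
\]
with $C$ independent of $A,B,R,N$.
\end{lemma}

\begin{proof}
We treat $j\geq6$. For negative $j$, one reflects $v$ and replaces $s$ by $1-s$.

Choose a smooth $\widetilde v$, supported in $[-3,3]$ and equal to one on $[-2,2]$. Put $G_j(\lambda)=v(|\lambda|-j)$ and $\widetilde G_j(\lambda)=\widetilde v(|\lambda|-j)$. Then $v_j=G_js\widetilde G_j$, and \eqref{Leib} gives
\[
\|\Delta v_j\|_1\leq C\big(\|\Delta G_j\|_1+\|\Delta\widetilde G_j\|_1\big)+\|T_j'\|_1,\qquad T_j'=G_j(A)(\Delta s)\widetilde G_j(B).
\]
Let $\chi_j=j^{m+1}(\chi-j^{-m})$. For $|t|\leq3$, one has $\chi_j(j+t)=j((1+t/j)^{-m}-1)$. These functions of $t$ are bounded in every $C^k$, and their first derivatives are bounded away from zero, uniformly in $j$. Hence $G_j$ and $\widetilde G_j$ have the form $h\circ\chi_j$, with $h$ ranging over a bounded subset of $C_0^\infty(\bbR)$. Lemma \ref{lsmooth}\,$(i)$ gives
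\[
\|\Delta G_j\|_1+\|\Delta\widetilde G_j\|_1\leq C\|T_j\|_1,\qquad T_j=\Delta a_j,\quad a_j=(\chi_j-i)^{-1}.
\]

The operators $T_j$ and $T_j'$ are uniformly bounded in operator norm. With $b_j=j^{-m-1}G_j/W$, they factor as
\[
T_j=-j^{m+1}a_j(A)Ka_j(B),\qquad T_j'=j^{m+1}b_j(A)K'\widetilde G_j(B).
\]
The sums $\sum_j|b_j|^2$ and $\sum_j|\widetilde G_j|^2$ are bounded on $\bbR$, since the terms are uniformly bounded and their supports have bounded overlap. The mean value theorem on $[j/2,2j]$ and the monotonicity of $\chi$ give $|\chi_j(\lambda)|\geq c\min(||\lambda|-j|,j)$. Thus $\sum_j|a_j|^2$ is bounded as well. It follows that, for all $T\in\cB_1$,
\[
\sum_j\|a_j(A)Ta_j(B)\|_1+\sum_j\|b_j(A)T\widetilde G_j(B)\|_1\leq C\|T\|_1 .
\]
Indeed, this is the Cauchy--Schwarz inequality for rank one $T$, and the general case follows from the Schmidt expansion.

If $\rank F\leq N$, then \eqref{tail} gives
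\[
\|T_j\|_1\leq CN+j^{m+1}\|a_j(A)(K-F)a_j(B)\|_1 .
\]
Multiply by $j^{-m-1}$, sum over $j\geq R$, and minimize over $F$. The same argument applies to $T_j'$ and $K'$.
\end{proof}

We can now prove the second main result.

\begin{theorem}\label{tssf}
Assume Hypothesis \ref{hssf}.

$(i)$ If $D(A,B)<\infty$, then $\xi(\,\cdot\,;A,B)\in\cX_m$ and
\[
\min_{k\in\bbZ}\|\xi(\,\cdot\,;A,B)-k\|_{\cX_m}\leq C(m,Z)\,D(A,B).
\]
Consequently, \eqref{1.5} holds whenever $D(A,A_0)$ and $D(B,A_0)$ are finite.

$(ii)$ Assume Hypothesis \ref{hconv}, and let $\xi$ be a spectral shift function for $(A,B)$. Then there are spectral shift functions $\xi_n$ for $(A_n,B_n)$ that converge to $\xi$ weakly in $\cX_m$.

$(iii)$ Every element of $\cX_m$ is a spectral shift function for some pair with $D(A,B)<\infty$.
\end{theorem}

\begin{proof}
$(i)$ For odd $m$, use \eqref{local} with $\theta=\theta_m$. By \eqref{UI}, for $R,N\geq0$,
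\begin{equation}\label{e1}
\int_{|\lambda|\geq R}|\xi-k|\,w\,d\lambda\leq C\big(N(1+R)^{-m}+t_N(\Delta e^{i\theta_m})\big).
\end{equation}
The case $R=N=0$ and Theorem \ref{tbound} give the assertion.

Let $m$ be even, and let $\eta$ be given by (K1) for $\chi(A),\chi(B)$. Apply \eqref{trace} to $g\circ\chi$, where $g(0)=0$ and $g'\in C_0^\infty((0,1))$ is arbitrary. This gives $\xi(-\lambda)-\xi(\lambda)=\eta(\lambda^{-m})$ for a.e.\ $\lambda>1$. Hence, for $R\geq1$,
\begin{equation}\label{e2}
\int_R^\infty|\xi(\lambda)-\xi(-\lambda)|\,w(\lambda)\,d\lambda\leq C\big(NR^{-m}+t_N(K)\big).
\end{equation}
Next, take $\theta$ adapted to $(-2,2)$, and put $v=e^{i\theta}-1$. By \eqref{local} for $\theta(\,\cdot-j)$ and \eqref{UI}, there are integers $k_j$ with
\begin{equation}\label{window}
\int_{j-3/2}^{j+3/2}|\xi-k_j|\,d\lambda\leq C\|\Delta v_j\|_1,\qquad j\in\bbZ .
\end{equation}
If $|\lambda-\mu|\leq1$ and $j$ is an integer nearest to $\lambda$, both points lie in this interval. Therefore
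\begin{equation}\label{e3}
\int_{|\lambda|\geq R}\int_{\lambda-1}^{\lambda+1}|\xi(\lambda)-\xi(\mu)|\,d\mu\;w(\lambda)\,d\lambda\leq C\sum_{|j|\geq R-1}w(j)\|\Delta v_j\|_1 .
\end{equation}
For $R=0$, the right-hand side is at most $CD(A,B)$. This follows from Lemma \ref{lsum} with $N=0$, and from Theorem \ref{tbound} for the terms with $|j|<6$. Together with \eqref{e2} and \eqref{window} for $j=0$, we obtain $\|\xi-k_0\|_{\cX_m}\leq CD(A,B)$.

Finally, $\xi(\,\cdot\,;A,A_0)-\xi(\,\cdot\,;B,A_0)$ satisfies \eqref{trace} and \eqref{det} for $(A,B)$. This proves \eqref{1.5}.

\smallskip
$(ii)$ Fix a phase $\theta$. By Theorem \ref{tmain} and the strong resolvent convergence of $B_n$,
\[
(\Delta_ne^{i\theta})e^{-i\theta(B_n)}\to(\Delta e^{i\theta})e^{-i\theta(B)}\quad\text{in }\cB_1 .
\]
Thus the determinants in \eqref{det} converge, and the additive integers in $\xi_n$ can be chosen so that $\int\theta'\xi_n\to\int\theta'\xi$. Every test function has the form $c\theta'+f'$ with $f\in C_0^\infty(\bbR)$. By \eqref{trace} and Theorem \ref{tmain}, $\xi_n\to\xi$ as distributions.

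In each representation \eqref{local} for $\xi_n$, the functions $\eta_n$ are bounded in $L^1$ and uniformly integrable, by \eqref{UI} and tightness. Distributional convergence then shows that the integers in \eqref{local} are bounded in $n$. By the Dunford--Pettis theorem, $\xi_n\to\xi$ weakly in $L^1(J)$ for every compact interval $J$.

The contribution of $|\lambda|\geq R$ to the integrals defining $\|\xi_n\|_{\cX_m}$ tends to zero as $R\to\infty$, uniformly in $n$. For odd $m$, this follows from \eqref{e1}. For even $m$, it follows from \eqref{e2}, \eqref{e3}, and Lemma \ref{lsum}, since the operators \eqref{KK} for $(A_n,B_n)$ form tight sequences. In both cases one chooses first $N$ and then $R$.

By the Hahn--Banach theorem, every continuous linear functional on $\cX_m$ is obtained from the integrals defining the norm by dropping the absolute values and inserting bounded measurable factors. The part with $|\lambda|\leq R$ is a continuous functional on $L^1([-R-1,R+1])$. The remaining part is uniformly small on $\xi_n$ and $\xi$ for large $R$. This proves $(ii)$.

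\smallskip
$(iii)$ Suppose that $\sum_kD(A_k,B_k)<\infty$ and that a series of corresponding spectral shift functions converges in $L^1_{\rm loc}(\bbR)$. By \eqref{trace} and \eqref{det}, its sum is a spectral shift function for the direct sum of the pairs. Note also that the function in (K1) satisfies \eqref{det}.

Let first $\xi\in L^1(\bbR;w\,d\lambda)$ be real. Write $\xi=\sum_k\pm\eta_k$, where $0\leq\eta_k\leq1$, each $\eta_k$ is supported in an interval of length one, and $\sum_k\eta_k=|\xi|$. Choose $(A_k,B_k)$ by (K3), interchanging the operators for negative signs. For bounded pairs one has
\begin{equation}\label{tele}
\Delta r_z=-\sum_{\ell=1}^m(A-z)^{-\ell}(A-B)(B-z)^{\ell-m-1}.
\end{equation}
Hence $D(A_k,B_k)\leq C\int\eta_kw$, and the direct sum has the required properties. This settles the case of odd $m$.

Let $m$ be even and $\xi\in\cX_m$. For $j\geq0$, let $c_j$ be the mean of $\xi$ over $J_j=[j/2,(j+1)/2)$. By \eqref{X},
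\begin{equation}\label{means}
\sum_{j\geq0}w(j)\Big(\int_{J_j}|\xi-c_j|\,d\lambda+|c_{j+1}-c_j|\Big)\leq C\|\xi\|_{\cX_m}.
\end{equation}
Put $n_j=\lfloor c_j\rfloor$, and let $\nu(\lambda)=n_j$ for $|\lambda|\in J_j$. By \eqref{means} and the second term of \eqref{X}, $\xi-\nu\in L^1(\bbR;w\,d\lambda)$. It remains to realize
\[
\nu=n_0+\sum_{j\geq1}(n_j-n_{j-1})\mathbf 1_{\{|\lambda|\geq j/2\}},\quad\text{where }\ \sum_{j\geq1}w(j)|n_j-n_{j-1}|<\infty .
\]
The one-dimensional pair $(-j/2,j/2)$ has the spectral shift function $\mathbf 1_{\{|\lambda|\geq j/2\}}$. Since $m$ is even, $D(-j/2,j/2)\leq Cw(j)$. Take $|n_j-n_{j-1}|$ copies of this pair, interchanged when $n_j<n_{j-1}$, and form the direct sum over $j$.
\end{proof}

\begin{remark}
$(i)$ The integers form a discrete subgroup of $\cX_m$, so a path in $\cX_m/\bbZ$ has a unique lift with a prescribed initial value. Thus \eqref{1.5} gives the continuity along paths of \cite[Theorem 4.7]{C} for every $m$, in the norm of $\cX_m$. The path need only be continuous with respect to $D$.

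$(ii)$ For even $m$, one has
\[
L^1(\bbR;w\,d\lambda)\subsetneq\cX_m\subset L^1\big(\bbR;(1+|\lambda|)^{-m-2}d\lambda\big).
\]
The second inclusion follows from \eqref{X}, \eqref{means}, and $|c_j|\leq|c_0|+\sum_{k<j}|c_{k+1}-c_k|$. The first is strict because $\lambda^m\in\cX_m$. By Theorem \ref{tssf}\,$(iii)$, the integrability of $\xi$ with weight $w$ therefore fails in general for every even $m$.

$(iii)$ Weak convergence in Theorem \ref{tssf}\,$(ii)$ cannot be replaced by norm convergence. Take a pair from (K3) with $\xi=\frac12\mathbf 1_{[0,1]}$. Let $A_n=P_nAP_n$ and $B_n=P_nBP_n$, where the finite rank projections $P_n$ increase to $I$. Hypothesis \ref{hconv} holds by \eqref{tele}, but every $\xi_n$ is integer-valued. \hfill$\diamond$
\end{remark}

\appendix
\section{Nonnegative Operators}

For nonnegative operators, one may use the real spectral parameter $-1$. In this setting, \cite[Theorem A.3]{C} assumes that the function $g$ below has a H\"older continuous derivative. Proposition \ref{ptight} removes that assumption.

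\begin{theorem}
Let $m$ and $\cI$ be as in Hypothesis \ref{hI}, and put $\psi(\lambda)=(1+|\lambda|)^{-m}$. Let $A,B,A_n,B_n$ be nonnegative self-adjoint operators such that $B_n\to B$ in the strong resolvent sense and $\Delta_n\psi\to\Delta\psi$ in $\cI$. If $g$ is $\cI$-continuous on $[0,1]$ and $f=g\circ\psi$, then $\Delta_nf\to\Delta f$ in $\cI$.
\end{theorem}

\begin{proof}
The sequence $\{\Delta_nf-\Delta f\}$ is tight by Proposition \ref{ptight}. As in Step 2 of the proof of Theorem \ref{tmain}, the set $\mathfrak C$ is a closed unital algebra. It contains $\psi$, and hence $f$, by polynomial approximation. Now apply \eqref{tail}.
\end{proof}

In particular, it suffices that $g$ be Lipschitz when $\cI=\cB_p$, $1<p<\infty$, and operator Lipschitz when $\cI=\cB_1$.

\end{document}
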